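\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ad}{|\partial_\theta|}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem*{remark}{Remark}

\title{A single conductivity measurement does not determine a convex inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in three dimensions one measurement of the voltage and current on the boundary of a body need not determine a convex inclusion of known conductivity. For every real contrast there is an applied field to which a ball and a strictly convex body of a different volume respond in exactly the same way. The second body can be arbitrarily close to the ball in any $C^r$ norm, so local uniqueness fails too. We also prove, in every dimension, that one measurement does distinguish strictly convex inclusions if the current lines that leave them never return. For an affine boundary voltage this gives uniqueness near a centered ball at any contrast, and uniqueness among uniformly convex inclusions at weak contrast.
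\end{abstract}

\section{Introduction}

In electrical impedance tomography one tries to learn what lies inside a body $\Omega$ from the voltages and currents on its surface. A basic task is to find an inclusion $D$ whose conductivity is known and differs from that of its surroundings. In this paper we ask whether a single experiment can identify $D$, or at least its volume, when $D$ is known to be convex.

We normalize the conductivity to be $\sigma_D=1+(k-1)\chi_D$, where $k>0$, $k\ne1$, and $\overline D\subset\Omega$. The voltage $u$ satisfies
\begin{equation}\label{cond}
\nabla\cdot(\sigma_D\nabla u)=0\quad\text{in }\Omega .
\end{equation}
A \emph{measurement} is the pair $(u,\partial_\nu u)$ on $\partial\Omega$ for one nonconstant solution.

Isakov \cite{I88} proved that the collection of all measurements determines a Lipschitz inclusion with connected complement. With one or two measurements, global uniqueness is known for special shapes. Friedman and Isakov \cite{FI}, Barcel\'o, Fabes, and Seo \cite{BFS}, and Seo \cite{Seo} treated polygons and polyhedra under various hypotheses, and Kang and Seo \cite{KS} showed that one measurement distinguishes any two balls in $\R^3$; see also \cite{IP}. Recent work concerns stability for polyhedra \cite{Tsou}, piecewise polynomial conductivities \cite{poly}, and randomly chosen data \cite{random}. Some restriction on the shape is needed, since a spherical shell and a suitable solid ball respond identically to a uniform field.

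For smooth inclusions in the plane, Bellout, Friedman, and Isakov \cite{BFI} and Alessandrini, Isakov, and Powell \cite{AIP} obtained local stability and local uniqueness under conditions on the applied current. Their arguments rest on the index of a planar boundary value problem. To our knowledge two questions have remained open since that work: whether a convex inclusion is determined by an arbitrary measurement, and whether local uniqueness holds in three dimensions. See \cite[Chapter 4]{Ibook} for background and \cite{Tsou} for the present state of the problem. For the analogous inverse problem for the Newtonian potential, convex bodies are determined, by a theorem of Novikov \cite{Nov}.

In the absence of a uniqueness theorem, much effort has gone into bounding the volume of $D$. Kang, Seo, and Sheen \cite{KSS} and Alessandrini and Rosset \cite{AR} obtained bounds from the dissipated power. Kang, Kim, and Milton \cite{KKM} used the translation method, and Thaler and Milton \cite{TM} found explicit bounds from a single measurement with complex conductivities. All of these bounds use only a few integrals of the data. One might hope that for well-behaved inclusions the rest of the data would close the gap between the upper and lower bounds.

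Our main result, Theorem \ref{main}, answers both open questions in the negative and rules out this hope for real $k$. For every $k$ we find a harmonic polynomial field in $\R^3$ in which the unit ball and a strictly convex body $D$ create the same exterior voltage. The body $D$ is as close to the ball as we wish in $C^r$, and its volume is different. In Theorem \ref{unique} we show what any such example must look like: for one of the two inclusions, some current line leaves it and later returns. When this does not happen, strictly convex inclusions are determined by one measurement in every dimension.

The example is built from bodies of revolution and voltages proportional to $\cos\phi$, where $\phi$ is the azimuth. The linearized inverse problem then looks like the planar one, with an extra term of order zero that comes from the azimuthal current. We show that a fine corrugation of the applied voltage can enlarge the coefficient of this term by any factor, while leaving the rest of the equation unchanged on average. A suitable enlargement creates a kernel, and Brouwer's theorem converts the kernel into an exact solution of the nonlinear problem. The use of corrugations goes back to Nash \cite{Nash}; here their effect is computed by a Wiener--Hopf factorization. The proof of Theorem \ref{unique} adapts Novikov's comparison of the outer and inner parts of two boundaries \cite{Nov, Isource}, with current lines taking the place of straight lines.

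We should be clear about the scope of these results. The field in Theorem \ref{main} is specially chosen, and $k$ is real. We do not settle uniqueness for convex inclusions in the plane, for nonreal contrast, or for a uniform field at arbitrary contrast.

Section \ref{prelim} sets up the free boundary problem and its linearization. In Section \ref{relaxed} we solve the linearized equation with an enlarged coefficient, and in Section \ref{corr} we realize the enlargement by corrugations. The main theorem is proved in Section \ref{exact}. Section \ref{uniq} contains the uniqueness theorem, and Section \ref{examples} applies it to affine boundary voltages.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Let $B$ be the unit ball in $\R^3$ and $S$ its boundary, with polar angle $\theta$ and azimuth $\phi$. We write
\[
\langle f,g\rangle=\int_0^\pi f g\,\sin\theta\,d\theta .
\]
Let $\X^s$ be the space of real functions $h(\theta)$ belonging to $H^s(S)$. Let $\Y^s$ be the space of real $U(\theta)$ for which $U(\theta)\cos\phi\in H^s(S)$. We call $U$ the \emph{profile} of $U\cos\phi$, and say that it is smooth, or polynomial, if $U\cos\phi$ is. The pairing above identifies $\Y^{-1}$ with the dual of $\Y^1$.

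The Dirichlet-to-Neumann map $\Lambda$ of the Laplacian in $B$ multiplies spherical harmonics of degree $l$ by $l$. It therefore acts on profiles, and is injective on them. For $x$ outside the support of $g$, the Poisson formula gives
\begin{equation}\label{kernel}
\Lambda g(x)=-\frac1{2\pi}\int_S\frac{g(y)}{|x-y|^3}\,dS(y).
\end{equation}

We regard functions supported in a fixed compact subinterval of $(0,\pi)$ also as functions on $\R/2\pi\mathbb Z$. There $\ad$ is the Fourier multiplier $|j|$, and $P_-$ and $P_+$ are the projections onto negative and nonnegative frequencies. Since $\Lambda$ is a classical pseudodifferential operator on $S$ with principal symbol $|\xi|$, it has the following standard properties.
\begin{enumerate}
\item[(P1)] Its commutator with a smooth cutoff has order zero.
\item[(P2)] On profiles supported in the fixed subinterval, $\Lambda-\chi\ad$ has order zero, where $\chi\in C_c^\infty(0,\pi)$ equals $1$ near the subinterval.
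\item[(P3)] For smooth $a$ supported there, $\Lambda(a\ee^{\ii N\theta})=Na\ee^{\ii N\theta}+O(1)$ uniformly on $[0,\pi]$ as $N\to+\infty$. The constant depends on finitely many derivatives of $a$.
\end{enumerate}

\subsection{The Free Boundary Problem}
Let $U$ be a polynomial profile, and expand $U\cos\phi=\sum_{l\ge1}Y_l$ in spherical harmonics. In polar coordinates $x=\rho\omega$ put
\begin{equation}\label{upm}
u^-=\sum_l\rho^lY_l(\omega),\qquad
u^+=\sum_l\frac{(l+1+kl)\rho^l+(1-k)l\rho^{-l-1}}{2l+1}\,Y_l(\omega).
\end{equation}
On $S$ we have $u^+=u^-$ and $\partial_\nu u^+=k\partial_\nu u^-$. Thus $u^-$ inside $B$ and $u^+$ outside $B$ form a solution of \eqref{cond} for the ball. Note that $u^+$ is harmonic in all of $\R^3\setminus\{0\}$.

Fix an integer $s\ge4$. For small $h\in\X^s$ let $D_h=\{\rho\omega:\rho<1+h(\omega)\}$, and let $v_h$ be the harmonic function in $D_h$ that equals $u^+$ on $\partial D_h$. The flux $(k\nabla v_h-\nabla u^+)\cdot\nu\,dS$ through $\partial D_h$ has a density with respect to $d\omega$ that is proportional to $\cos\phi$. Let $F(h,U)\in\Y^{s-1}$ be its profile. If
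\begin{equation}\label{free}
F(h,U)=0,
\end{equation}
then $v_h$ inside $D_h$ and the same function $u^+$ outside $D_h$ form a solution for the inclusion $D_h$. Our task is to solve \eqref{free} with $h\ne0$.

The map $F$ is linear in $U$, and $F(0,U)=0$. It is smooth in $h$ near $0$. Indeed, after pulling back to $B$ with an extension of $h$ in $H^{s+1/2}(B)$, we have a Dirichlet problem whose coefficients depend smoothly on $h$ in the algebra $H^{s-1/2}(B)$, and whose data depend smoothly on $h$ in $H^s(S)$.

To compute the derivative at $h=0$, write $\psi=\Lambda U$ and $u=U\cos\phi$. The variation of $v_h$ is harmonic, with boundary values $h(\partial_\nu u^+-\partial_\nu u^-)=(k-1)h\Lambda u$. The field $k\nabla u^--\nabla u^+$ is divergence free near $S$, and on $S$ it equals the tangential field $(k-1)\nabla_Su$. Testing the flux with a function $g$ that is constant along rays, we find that its variation is
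\[
(k-1)\int_S\bigl(g\,\Lambda(kh\Lambda u)+h\,\nabla_Sg\cdot\nabla_Su\bigr)\,dS .
\]
Hence $\partial_hF(0,U)=(k-1)L_U$, where
\begin{equation}\label{L}
L_Uh=\Lambda(k\psi h)-\frac{(\sin\theta\,U'h)'}{\sin\theta}+\frac{Uh}{\sin^2\theta}.
\end{equation}
This formula defines $L_U$ for every smooth profile. The weak form shows that
\begin{equation}\label{bound}
\|L_Uh\|_{\Y^{-1}}\le C\bigl(\|\Lambda u\|_\infty+\|\nabla_Su\|_\infty\bigr)\|h\|_{\X^0}.
\end{equation}

\begin{definition}
A smooth profile $U$ is \emph{nondegenerate} if $U'$ and $\psi=\Lambda U$ have no common zero in $[0,\pi]$.
\end{definition}

\begin{lemma}\label{fredholm}
If $U$ is nondegenerate, then $L_U:\X^m\to\Y^{m-1}$ is Fredholm for every integer $m\ge0$, with an index independent of $m$.
\end{lemma}
\begin{proof}
Let $e_l$ ($l\ge0$) be the normalized Legendre polynomials in $\cos\theta$, and let $f_l=-e_l'/\sqrt{l(l+1)}$ ($l\ge1$). In these bases $\X^m$ and $\Y^m$ are $\ell^2$ spaces with weights $(1+l)^m$, and $\Lambda f_l=lf_l$. By the Legendre recurrences, multiplication by $\cos\theta$ is tridiagonal in either basis, with zero diagonal and off-diagonal entries tending to $\frac12$. Also
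\[
\sin\theta\,e_l=\bigl(\tfrac12+o(1)\bigr)f_{l+1}-\bigl(\tfrac12+o(1)\bigr)f_{l-1}.
\]
Up to a compact operator, $\Lambda^{-1}L_Uh$ equals $k\psi h-\Lambda^{-1}(U'h')$. If $U$ is polynomial, then $U'$ and $\psi/\sin\theta$ are polynomials in $\cos\theta$. So the matrix of this operator is banded, and its entries converge along each diagonal. Conjugation by the weights does not change the limits. After discarding $e_0$, we conclude that $\Lambda^{-1}L_U$ is a compact perturbation of the Toeplitz operator with symbol $U'+\ii k\psi$, where $U$ and $\psi$ are extended as odd functions on the circle. By approximation the same holds for smooth $U$.

A Toeplitz operator with continuous nonvanishing symbol is Fredholm, and its index is minus the winding number of the symbol \cite{BS}. This proves the lemma.
\end{proof}

\begin{lemma}\label{base}
There are a nondegenerate profile $U$ and an open interval $I$ with $\overline I\subset(0,\pi)$ such that $U=1$ and $\psi<0$ on $\overline I$.
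\end{lemma}
\begin{proof}
Choose any such interval, and a smooth profile equal to $1$ near $\overline I$ and to $\sin\theta$ near the poles. Add a large multiple of a nonnegative bump supported away from $\overline I$ and the poles. The function $|x-y|^{-3}$ in \eqref{kernel} decreases with the difference of the azimuths, so its integral against the cosine of that difference is positive. Hence $\psi<0$ on $\overline I$.

The common zeros of $U'$ and $\psi$ now form a compact set $Z$ that avoids $\overline I$ and the poles. Add $\chi(\theta)(a_1\cos N\theta+a_2\sin N\theta)$, where $\chi=1$ near $Z$ and $\chi=0$ near $\overline I$ and the poles. For a fixed large $N$, (P3) shows that the affine map $(a_1,a_2)\mapsto(U'(\theta),\psi(\theta))$ is invertible for each $\theta$ near $Z$. The pairs $(a_1,a_2)$ that give a common zero there thus lie on a smooth curve. Any sufficiently small pair off this curve gives a nondegenerate profile.
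\end{proof}

We fix these $U$, $\psi$, and $I$ until the end of Section \ref{exact}.

\section{The Relaxed Equation}\label{relaxed}

\subsection{Main Idea}
Suppose that we were free to multiply the last term of \eqref{L} by a factor $1+q\sin^2\theta$, where $q\ge0$ is supported in $I$. The linearized equation would become
\begin{equation}\label{rel}
L_Uh+qh=0 .
\end{equation}
To solve \eqref{rel} it is enough to solve $L_Uh=g$ with a source $g$ supported in $I$, in such a way that $h$ and $g$ have opposite signs. If $g$ consists of narrow peaks, then $k\psi h$ has logarithmic peaks of the same signs. Since $\psi<0$, the sign condition is then automatic. The strengths of the peaks remain free, and we use them to meet the finitely many solvability conditions. We also impose one extra condition, which will later make the volumes differ.

\subsection{Construction of a Solution}

\begin{lemma}\label{kernellemma}
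There are $h_0\in\X^0$ and $q\ge0$, with $\sqrt q\in C_c^\infty(I)$ and $q\not\equiv0$, such that
\[
L_Uh_0+qh_0=0\qquad\text{and}\qquad\langle(1+q\sin^2\theta)h_0,1\rangle=1 .
\]
The function $h_0$ is smooth in $I$ and has no zeros on the support of $q$.
\end{lemma}
\begin{proof}
For $g\in C_c^\infty(I)$ consider the system
\begin{equation}\label{aug}
L_Uh=g,\qquad\langle h,1\rangle=1+\langle g,\sin^2\theta\rangle .
\end{equation}
Its left side is a Fredholm operator from $\X^0$ to $\Y^{-1}\times\R$. The annihilator of its range is the finite-dimensional space $\mathcal V$ of pairs $(V,c)\in\Y^1\times\R$ satisfying
\begin{equation}\label{adj}
k\psi\,\Lambda V+U'V'+\frac{UV}{\sin^2\theta}+c=0 .
\end{equation}
Thus \eqref{aug} is solvable if and only if
\begin{equation}\label{solv}
\langle g,V+c\sin^2\theta\rangle=-c\qquad\text{for all }(V,c)\in\mathcal V .
\end{equation}

We claim that the continuous function $V+c\sin^2\theta$ cannot vanish on a subinterval of $I$ unless $(V,c)=0$. If it does, then \eqref{adj} gives $\Lambda V=0$ on that subinterval. The harmonic extension of $V\cos\phi$ then has Cauchy data $(-c\sin^2\theta\cos\phi,0)$ on an open band of $S$. These data are analytic on $S$ minus the poles, so the Cauchy--Kovalevskaya theorem provides a harmonic function with these data near that whole set. By unique continuation the two harmonic functions agree on the inner side. Hence $\Lambda V=0$ almost everywhere, which gives $V=0$ and then $c=0$.

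Let $n=\dim\mathcal V$. By the claim and induction on $n$, the evaluations of $V+c\sin^2\theta$ at $n$ points of $I$ are linearly independent for an open dense set of $n$-tuples. Choose distinct points $a_0,\dots,a_n\in I$ such that any $n$ of them have this property. For $g=\sum_jM_j\delta_{a_j}$, the solutions $(M_j)$ of \eqref{solv} form a line whose direction has no zero component. So there is a solution with every $M_j\ne0$.

Now take a smooth compactly supported $\beta\ge0$ with $\int\beta^2=1$, and put
\[
g_\varepsilon(\theta)=\sum_{j=0}^nM_j^\varepsilon\,\varepsilon^{-1}\beta^2\bigl((\theta-a_j)/\varepsilon\bigr).
\]
Since the limiting system has full rank, we can satisfy \eqref{solv} with $M_j^\varepsilon\to M_j$ as $\varepsilon\to0$. The sources $g_\varepsilon$ are bounded in $\Y^{-1}$, so \eqref{aug} has solutions $h_\varepsilon$ that are bounded in $\X^0$.

On $I$ the function $w=k\psi h_\varepsilon$ satisfies the elliptic equation
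\[
\Lambda w+\frac{w}{k\psi\sin^2\theta}=g_\varepsilon ,
\]
so it is smooth there. Let $\chi\in C_c^\infty(I)$ equal $1$ near the points $a_j$. By (P1) and (P2), $\ad(\chi w)-g_\varepsilon$ is bounded in $L^2$. The inverse of $\ad$ on functions of mean zero has kernel $-\pi^{-1}\log|2\sin(\theta/2)|$, and it maps $L^2$ into $L^\infty$. On the support of the $j$th peak we therefore have
\[
k\psi h_\varepsilon=\frac{M_j^\varepsilon}{\pi}\log\frac1\varepsilon+O(1).
\]
For small $\varepsilon$ it follows that $h_\varepsilon$ has the strict sign of $-M_j$ there. We take $h_0=h_\varepsilon$, and $q=-g_\varepsilon/h_\varepsilon$ on the peaks, with $q=0$ elsewhere. The two assertions are then the two equations \eqref{aug}.
\end{proof}

\section{Corrugations}\label{corr}

We now show that the operator in \eqref{rel} is a limit of true linearized operators. Put $\mu=(k-1)/(k+1)\in(-1,1)$. For $0\le b<1$ and $t\in\R$ define
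\[
\lambda(b)=\frac{(1+\mu)b}{1+\mu b^2},\qquad
\eta(b,t)=\frac{1+\mu b^2}{|1+b\ee^{\ii t}|^2},\qquad
\Xi(b,t)=\frac{1+\mu b\ee^{\ii t}}{1+b\ee^{\ii t}} .
\]
We have $0\le\lambda<1$, because $(1-b)(1-\mu b)>0$. Multiplying out gives the factorization
\begin{equation}\label{WH}
1+\lambda\cos t-\frac{\ii\lambda}{k}\sin t
=\frac{(1+\mu b\ee^{\ii t})(1+b\ee^{-\ii t})}{1+\mu b^2}
=\frac{\Xi}{\eta}.
\end{equation}
As functions of $t$, both $\Xi$ and $1/\Xi$ have mean $1$ and no negative frequencies. The mean of $\eta$ is $(1+\mu b^2)/(1-b^2)$, which increases from $1$ to $\infty$ with $b$.

Let $q\ge0$ with $\sqrt q\in C_c^\infty(I)$. We choose
\begin{equation}\label{b}
b(\theta)=\frac{\sqrt q\,\sin\theta}{\sqrt{1+\mu+q\sin^2\theta}}\in C_c^\infty(I),
\end{equation}
so that the mean of $\eta$ is $1+q\sin^2\theta$. For positive integers $N$ we set
\[
U_N=U+\frac{\lambda(b)\psi}{N}\cos N\theta,\qquad
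\eta_N=\eta(b(\theta),N\theta),\qquad
T_Nh=L_{U_N}(\eta_Nh).
\]
The functions $\eta_N$ are smooth and are bounded above and below independently of $N$. They converge weak-$*$ in $L^\infty$ to $1+q\sin^2\theta$.

\begin{lemma}\label{homog}
The operators $T_N:\X^0\to\Y^{-1}$ are uniformly bounded and have the following properties.
\begin{enumerate}
\item[(1)] For large $N$ the profile $U_N$ is nondegenerate, and $T_N$ has the same index as $L_U$.
\item[(2)] $T_Nh\to L_Uh+qh$ in $\Y^{-1}$ for every $h\in\X^0$.
\item[(3)] If $h_N$ is bounded in $\X^0$ and $T_Nh_N$ is precompact in $\Y^{-1}$, then $h_N$ is precompact in $\X^0$.
\end{enumerate}
The same holds along subsequences, and with $q$ replaced in the definition of $T_N$ by $q_N$, provided $\sqrt{q_N}\to\sqrt q$ in $C_c^\infty(I)$.
\end{lemma}
\begin{proof}
Let $\psi_N=\Lambda U_N$. By (P3), uniformly on $[0,\pi]$,
\begin{equation}\label{asym}
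\psi_N=\psi(1+\lambda\cos N\theta)+o(1),\qquad U_N'=U'-\lambda\psi\sin N\theta+o(1).
\end{equation}
Replacing $q$ by $q_N$ changes these functions and $\eta_N$ only by $o(1)$ in the uniform norm. By \eqref{bound} such errors change $T_N$ by $o(1)$ in operator norm, so we may ignore them. The uniform bound also follows from \eqref{bound}.

Since $\max\lambda<1$ and $\psi<0$ on $\overline I$, \eqref{asym} shows that for large $N$ every profile on the segment from $U$ to $U_N$ is nondegenerate. Lemma \ref{fredholm} and the homotopy invariance of the index give (1).

For complex $W$ supported in a fixed compact subinterval of $I$, put
\[
\mathcal DW=\Lambda\Rea W-\frac{(\sin\theta\,\Ima W)'}{\sin\theta}.
\]
We have $\ad\Rea W-(\Ima W)'=2\ad\Rea P_-W$, and $\Rea P_-W$ determines $P_-W$ with an equivalent norm. Bounded sets of $L^2$ are precompact in $H^{-1}$. So by (P2), for a sequence $W_N$ that is bounded in $L^2$,
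\begin{equation}\label{crit}
\mathcal DW_N\text{ is precompact in }\Y^{-1}\iff P_-W_N\text{ is precompact in }L^2 .
\end{equation}
Let $\Xi_N=\Xi(b(\theta),N\theta)$. On $I$ we have $U'=0$, so \eqref{WH} and \eqref{asym} give $(k\psi_N+\ii U_N')\eta_N=k\psi\,\Xi_N+o(1)$. Hence, up to $o(1)$ in operator norm,
\begin{equation}\label{split}
T_Nh=L_Uh+\mathcal D\bigl(k\psi(\Xi_N-1)h\bigr)+\frac{(\eta_N-1)h}{\sin^2\theta}.
\end{equation}

The function $\Xi_N-1$ is a geometrically convergent sum of terms $a_j(\theta)\ee^{\ii jN\theta}$ with $j\ge1$. For fixed $h$ the functions $W_N=k\psi(\Xi_N-1)h$ therefore tend weakly to zero, and $P_-W_N\to0$ in $L^2$. By \eqref{crit}, $\mathcal DW_N\to0$ in $\Y^{-1}$. The last term of \eqref{split} tends to $qh$ weakly in $L^2$, and so strongly in $\Y^{-1}$. This proves (2).

For (3), take $\chi\in C_c^\infty(I)$ equal to $1$ near the support of $b$. By (P1) the commutator $[T_N,\chi]$ is uniformly bounded on $L^2$. Thus $T_N(\chi h_N)$ and $T_N((1-\chi)h_N)$ are both precompact. The second equals $L_U((1-\chi)h_N)+o(1)$, so $(1-\chi)h_N$ is precompact by Lemma \ref{fredholm}.

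Put $w_N=k\psi\chi h_N$ and $W_N=\Xi_Nw_N$. Then $T_N(\chi h_N)$ differs from $\mathcal DW_N$ by a precompact sequence, so $P_-W_N$ is precompact by \eqref{crit}. Write $1/\Xi_N=\sum_{j\ge0}c_j(\theta)\ee^{\ii jN\theta}$, where the $c_j$ are smooth and periodic and decay geometrically in the uniform norm. Then
\[
P_-w_N=\sum_{j\ge0}P_-\bigl(c_j\ee^{\ii jN\theta}P_+W_N\bigr)+\sum_{j\ge0}P_-\bigl(c_j\ee^{\ii jN\theta}P_-W_N\bigr).
\]
Each term of the first sum is the compact Hankel operator $P_-c_jP_+$ applied to a bounded sequence. In the second sum the term $j=0$ is precompact, and the others tend to zero. So $P_-w_N$ is precompact. Since $w_N$ is real and bounded in $L^2$, it is itself precompact. As $\psi\ne0$ on $\overline I$, so is $\chi h_N$.
\end{proof}

\section{Convex Inclusions with the Same Measurement}\label{exact}

A kernel of an operator need not survive approximation. We therefore embed the solution from Lemma \ref{kernellemma} in a family with enough parameters to absorb every error.

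\subsection{A Family of Relaxed Equations}
Let $q$ and $h_0$ be as in Lemma \ref{kernellemma}. The operator $T=L_U+q:\X^0\to\Y^{-1}$ is a compact perturbation of $L_U$. Let $d$ be the codimension of its range, and let $\Pi$ be the orthogonal projection onto its kernel.

Choose an open interval $J$ on which $q>0$. A profile $V\in\Y^1$ that annihilates the range of $T$ satisfies $k\psi\Lambda V+(\sin^{-2}\theta+q)V=0$ on $J$. If it vanishes on $J$, its harmonic extension has zero Cauchy data on a band, and so $V=0$. Hence there are $\zeta_1,\dots,\zeta_d\in C_c^\infty(J)$ that span a complement of the range. For $p\in\R^d$ we write $p\cdot\zeta=\sum p_i\zeta_i$ and put
\[
q_p=q+\frac{p\cdot\zeta}{h_0}.
\]
Consider the following system for $(h,c)\in\X^0\times\R^d$:
\begin{equation}\label{sys0}
L_Uh+q_ph-c\cdot\zeta=0,\qquad\Pi h=h_0 .
\end{equation}
At $p=0$ its left side is an isomorphism onto $\Y^{-1}\times\ker T$. Fix $\delta>0$ so small that for $|p|\le\delta$ this remains true, $\sqrt{q_p}\in C_c^\infty(I)$ depends continuously on $p$, and $\langle(1+q_p\sin^2\theta)h_0,1\rangle>\frac12$. The unique solution of \eqref{sys0} is then
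\begin{equation}\label{sol0}
h=h_0,\qquad c=p .
\end{equation}

\subsection{Passage to Polynomial Fields}
Let $U_{N,p}$, $\eta_{N,p}$, and $T_{N,p}$ be the objects of Section \ref{corr} associated with $q_p$. Replace $L_U+q_p$ in \eqref{sys0} by $T_{N,p}$. We claim that for large $N$ the resulting operators are bounded below, uniformly in $N$ and $p$.

If not, there are $N\to\infty$, $p_N\to p$, and unit vectors $(h_N,c_N)$ whose images tend to zero. By Lemma \ref{homog}(3) a subsequence converges strongly. By Lemma \ref{homog}(2) the limit is a unit vector in the kernel of the left side of \eqref{sys0}, which is impossible.

By Lemma \ref{homog}(1) these operators have index zero, so they are invertible. The same compactness argument shows that the solutions converge to \eqref{sol0}, uniformly for $|p|\le\delta$. We now take $\eta_{N,p}h$ as the new unknown and call it $h$. We then fix a large $N$ and drop it from the notation. The system
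\begin{equation}\label{sys1}
L_{U_p}h-c\cdot\zeta=0,\qquad\Pi(h/\eta_p)=h_0
\end{equation}
has an invertible left side, and its solution satisfies
\begin{equation}\label{open}
|c-p|<\delta\quad\text{and}\quad\langle h,1\rangle>\tfrac12\qquad\text{for all }|p|\le\delta .
\end{equation}
The second inequality uses the weak-$*$ convergence of $\eta_{N,p}$ to $1+q_p\sin^2\theta$.

The left side of \eqref{sys1} is also an isomorphism from $\X^s\times\R^d$ onto $\Y^{s-1}\times\ker T$, since it is injective and has index zero by Lemma \ref{fredholm}. The smooth profiles $U_p$ form a compact family. So their expansions in spherical harmonics converge in every $C^m$ norm, uniformly in $p$. We replace $U_p$ by its truncation at a sufficiently high fixed degree. This preserves the invertibility and the strict inequalities \eqref{open}. From now on $U_p$ is a continuous family of polynomial profiles.

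\subsection{The Nonlinear Equation}
For real $t$ put
\[
G(t,h,p)=\frac1{k-1}\int_0^1\partial_hF(\tau th,U_p)h\,d\tau .
\]
Then $G(0,h,p)=L_{U_p}h$ and $F(th,U_p)=(k-1)t\,G(t,h,p)$. We apply the implicit function theorem to
\[
G(t,h,p)-c\cdot\zeta=0,\qquad\Pi(h/\eta_p)=h_0,
\]
with $p$ ranging over the compact ball $|p|\le\delta$. For small $|t|$ we obtain a solution $(h(t,p),c(t,p))\in\X^s\times\R^d$ that is continuous in $(t,p)$ and satisfies \eqref{open}.

For each such $t$, the map $p\mapsto p-c(t,p)$ sends the ball into itself. Brouwer's theorem gives a point $p$ with $c(t,p)=0$. (If $d=0$ this step is not needed.) At this point $F(th,U_p)=0$, so $th$ solves \eqref{free}.

The functions $h(t,p)$ are bounded in $H^s(S)$, which embeds in $C^r(S)$ when $s\ge r+2$. Hence $D_{th}$ tends to $B$ in $C^r$ as $t\to0$. In particular, its principal curvatures are positive for small $t$. Its volume is
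\[
|D_{th}|=\frac13\int_S(1+th)^3\,dS=|B|+2\pi t\langle h,1\rangle+O(t^2).
\]
By \eqref{open}, $|D_{th}|-|B|$ has the sign of $t$ for small $t\ne0$. Finally, $U_p\ne0$ because $L_{U_p}$ is Fredholm. Taking $H$ to be the polynomial part of $u^+$ in \eqref{upm}, we arrive at our main result.

\begin{theorem}[Nonuniqueness for Convex Inclusions]\label{main}
Let $k>0$ with $k\ne1$, let $r\ge2$ be an integer, and let $\varepsilon>0$. There are a nonconstant harmonic polynomial $H$ and a strictly convex body of revolution $D\subset\R^3$ with the following properties.
\begin{enumerate}
\item[(1)] $\partial D$ is a radial graph over the unit sphere, within $\varepsilon$ of it in $C^r$.
\item[(2)] $|D|\ne|B|$, and the sign of the difference can be prescribed.
\item[(3)] The solutions of $\nabla\cdot(\sigma_B\nabla u_B)=0$ and $\nabla\cdot(\sigma_D\nabla u_D)=0$ in $\R^3$ for which $u_B-H$ and $u_D-H$ tend to zero at infinity are equal outside $B\cup D$.
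\end{enumerate}
Consequently, in every bounded Lipschitz domain $\Omega\supset\overline B\cup\overline D$ there is a nonconstant boundary voltage for which $B$ and $D$ produce the same boundary current.
\end{theorem}

\begin{remark}
Both inclusions are invariant under rotations about the axis, so the conclusion also holds with $\sin\phi$ in place of $\cos\phi$. Thus $B$ and $D$ agree in two linearly independent measurements.
\end{remark}

\section{Uniqueness When the Current Does Not Return}\label{uniq}

In this section $\Omega$ is a bounded connected Lipschitz domain in $\R^n$, $n\ge2$. The inclusions are open and strictly convex, with $C^{2,\alpha}$ boundaries and closures in $\Omega$. By the Schauder theory for transmission problems, solutions of \eqref{cond} are then $C^2$ up to $\partial D$ from each side.

\begin{definition}
A pair $(D,u)$ has \emph{no returning current} if no integral curve of $\nabla u$ in $\Omega\setminus\overline D$, defined on a bounded time interval, has both of its endpoints on $\partial D$.
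\end{definition}

Let $(D_1,u_1)$ and $(D_2,u_2)$ be two such pairs with the same measurement. The set $\Omega\setminus(\overline{D_1}\cup\overline{D_2})$ is connected, so $w=u_1-u_2$ vanishes there by unique continuation. On $\Sigma=\partial(D_1\cup D_2)$ we therefore have $w=0$, and the two exterior gradients agree. Let $\nu_j$ be the outward normal of $D_j$, and let $\varphi_j$ be $1-1/k$ times the exterior normal derivative of $u_j$. Then
\begin{equation}\label{layer}
\Delta w=\varphi_1\,dS|_{\partial D_1}-\varphi_2\,dS|_{\partial D_2},\qquad\int_{\partial D_j}\varphi_j\,dS=0 .
\end{equation}
We split the boundaries into outer, inner, and common parts, and put
\[
m_{\rm out}=\int_{\partial D_1\setminus\overline{D_2}}|\varphi_1|+\int_{\partial D_2\setminus\overline{D_1}}|\varphi_2|,\qquad
m_{\rm in}=\int_{\partial D_1\cap D_2}|\varphi_1|+\int_{\partial D_2\cap D_1}|\varphi_2| .
\]
Almost everywhere on $\partial D_1\cap\partial D_2$ we have $\nu_1=\nu_2$ and hence $\varphi_1=\varphi_2$. Let $m_{\rm com}$ be the integral of $|\varphi_1|$ over that set.

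\begin{lemma}\label{flux}
$m_{\rm out}\ge m_{\rm in}$.
\end{lemma}
\begin{proof}
From each point of $\partial D_j$ with $\varphi_j\ne0$, follow the integral curve of $\nabla u_j$ into the exterior, forward or backward in time as appropriate. By hypothesis these curves never meet $\partial D_j$ again, and so they are pairwise disjoint. The flow preserves volume and $|\Omega|<\infty$. Hence the curves that remain in $\overline{D_1}\cup\overline{D_2}$ for all time carry zero flux. Every other curve meets $\Sigma$, possibly at its starting point.

Flux is conserved along the flow, and $\Sigma$ lies in the union of two $C^2$ hypersurfaces. The area formula thus shows that the total absolute flux through $\Sigma$ is at least that through $\partial D_j$. In other words,
\[
m_{\rm out}+m_{\rm com}\ge\int_{\partial D_j}|\varphi_j|\qquad(j=1,2).
\]
The two right sides add up to $m_{\rm out}+m_{\rm in}+2m_{\rm com}$, and the lemma follows.
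\end{proof}

\begin{lemma}\label{super}
The function $|w|$ is superharmonic in $D_1\cup D_2$. Moreover, $w\varphi_1\le0$ on $\partial D_1\cap D_2$ and $w\varphi_2\ge0$ on $\partial D_2\cap D_1$.
\end{lemma}
\begin{proof}
Let $\tau_\varepsilon(w)=\max(-1,\min(1,w/\varepsilon))$ and $\gamma_\varepsilon=\varepsilon^{-1}|\nabla w|^2\chi_{\{|w|<\varepsilon\}}\,dx$. Then
\[
\nabla\cdot\bigl(\tau_\varepsilon(w)\nabla w\bigr)=\tau_\varepsilon(w)\Delta w+\gamma_\varepsilon .
\]
Since $w$ has compact support and vanishes on $\Sigma$, the mass of $\gamma_\varepsilon$ is at most $m_{\rm in}$. A weak limit $\gamma\ge0$ satisfies
\[
\Delta|w|=\sgn(w)\Delta w+\gamma,\qquad\gamma(\Omega)=-\int\sgn(w)\,\Delta w\le m_{\rm in}.
\]
Near a point of the outer part of $\partial D_j$ where $\varphi_j\ne0$, the function $w$ vanishes on one side and has slope $|\varphi_j|$ on the other. So $\gamma=|\varphi_j|\,dS$ there, and $\gamma(\Sigma)\ge m_{\rm out}$. By Lemma \ref{flux} all these inequalities are equalities. Hence $\gamma$ vanishes in $D_1\cup D_2$, and the densities have the stated signs. It follows that $\Delta|w|\le0$ in $D_1\cup D_2$.
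\end{proof}

We next show that $w\equiv0$. Otherwise, by Lemma \ref{super}, $w$ has no zeros in some component of $D_1\cup D_2$. We may exchange the indices and change the sign of both solutions. So we assume that $w>0$ in this component, that it contains $D_1$, and that the closed set $\Sigma_1=\partial D_1\setminus D_2$ is nonempty.

By Hopf's lemma, the derivative of $w$ in the direction $-\nu_1$ is positive at each $x\in\Sigma_1$. If $x\notin\partial D_2$ this derivative is $\varphi_1(x)$. If $x\in\partial D_2$ it is
\begin{equation}\label{hopf}
\varphi_1(x)-\varphi_2(x)\max(\nu_1\cdot\nu_2,0).
\end{equation}
This rules out $\nu_1=\nu_2$, for then $\varphi_1(x)=\varphi_2(x)$. It also rules out a transversal crossing. Indeed, near such a crossing $\varphi_1>0$ on the outer part of $\partial D_1$ and $\varphi_1\le0$ on the inner part, so $\varphi_1(x)=0$. In the same way $\varphi_2(x)=0$, and \eqref{hopf} would vanish. In the remaining case $\nu_1=-\nu_2$, \eqref{hopf} again gives $\varphi_1(x)>0$.

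Thus $\Sigma_1=\{\varphi_1>0\}$ is both open and closed in the connected surface $\partial D_1$. So $\varphi_1>0$ everywhere, which contradicts \eqref{layer}. Therefore $w\equiv0$.

It now follows from \eqref{layer} that $\varphi_1$ and $\varphi_2$ vanish off the common boundary. Green's formula for $u_1$ on the convex sets $D_1$ and $D_1\cap D_2$ then has the same boundary term. Hence $\nabla u_1=0$ in $D_1\setminus\overline{D_2}$. Since $u_1$ is nonconstant, unique continuation shows that this open set is empty. By symmetry $D_1=D_2$. This establishes the following theorem.

\begin{theorem}[Uniqueness]\label{unique}
Let $n\ge2$ and $k>0$ with $k\ne1$. Let $D_1$ and $D_2$ be strictly convex $C^{2,\alpha}$ inclusions in $\Omega\subset\R^n$, and let $u_1$ and $u_2$ be nonconstant solutions of \eqref{cond} for them with the same voltage and current on $\partial\Omega$. If both pairs $(D_j,u_j)$ have no returning current, then $D_1=D_2$.
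\end{theorem}

\section{Examples}\label{examples}

The hypothesis of Theorem \ref{unique} can be checked with the function $\ell(x)=\operatorname{dist}(x,D)$, which is $C^2$ outside $D$ up to the boundary. Suppose that $\Omega$ is smooth and that, on $\overline\Omega\setminus D$,
\begin{equation}\label{test}
\nabla u\cdot\nabla(\nabla u\cdot\nabla\ell)>0\qquad\text{wherever}\quad\nabla u\cdot\nabla\ell=0 .
\end{equation}
Then $\ell$ has no local maximum along a current line, so there is no returning current. We apply this with the boundary voltage $u=x_1$.

First let $D$ be the unit ball and $\Omega$ a larger concentric ball. Outside $D$ we have
\[
u=Cx_1\bigl(1+a|x|^{-n}\bigr),\qquad
\nabla u\cdot\nabla\ell=C\frac{x_1}{|x|}\bigl(1-(n-1)a|x|^{-n}\bigr),\qquad a=\frac{1-k}{k+n-1},
\]
with $C>0$. Both factors in parentheses are positive for $|x|\ge1$. So $\nabla u\cdot\nabla\ell$ vanishes only on the plane $x_1=0$, and \eqref{test} holds there. By Schauder estimates, \eqref{test} persists under small $C^{2,\alpha}$ perturbations of $\partial D$.

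Next let $\Omega$ be any smooth bounded domain. Let $\mathcal K$ be a family of convex inclusions whose boundaries are uniformly $C^{2,\alpha}$, and whose principal curvatures and distances from $\partial\Omega$ have a positive lower bound. As $k\to1$, we have $u\to x_1$ in $C^2(\overline\Omega\setminus D)$, uniformly for $D\in\mathcal K$. The left side of \eqref{test} equals
\[
\nabla u\cdot(\nabla^2\ell)\nabla u+\nabla\ell\cdot(\nabla^2u)\nabla u .
\]
Where $\nabla u\perp\nabla\ell$, the first term has a uniform positive lower bound, while the second tends to zero. So \eqref{test} holds for $k$ near $1$. Theorem \ref{unique} now gives the following.

\begin{corollary}\label{cor}
The current produced by the single boundary voltage $x_1$ determines the inclusion within each of the following classes.
\begin{enumerate}
\item[(1)] A sufficiently small $C^{2,\alpha}$ neighborhood of a concentric ball, when $\Omega$ is a ball and $k\ne1$ is any fixed positive number.
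\item[(2)] The family $\mathcal K$, when $0<|k-1|<\varepsilon$, where $\varepsilon>0$ depends only on $\Omega$ and the bounds defining $\mathcal K$.
\end{enumerate}
\end{corollary}

The profile of Lemma \ref{base} behaves in the opposite way. On the band $\theta\in I$ the voltage is $\cos\phi$, while its exterior normal derivative $k\psi\cos\phi$ has the opposite sign. Current lines therefore leave the ball on one side of the meridian $\phi=\pi/2$ and return on the other. Theorem \ref{main} and Corollary \ref{cor}(1) together show that, in three dimensions, local uniqueness at one and the same inclusion can hold or fail according to the voltage applied.

\end{document}
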